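\documentclass[a4paper,oneside,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=1pt, topsep=4pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Arm}{\mathsf{Arm}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{Logarithmic variance of uniform Lipschitz functions\\ without a dichotomy theorem}
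\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glazman and Manolescu proved that a uniform integer-valued Lipschitz function on a domain of the triangular lattice has variance logarithmic in the distance to the boundary. We give a short, self-contained proof of their theorem, including the infinite-volume limit and the two-point bounds.

The proof takes place in finite volume and needs neither a qualitative delocalisation result nor a renormalisation inequality. One RSW estimate, a version of that of K\"ohler-Schindler and Tassion, is applied first to one spin and then to the other in the double-spin representation of the loop~$O(2)$ model.
\end{abstract}

\tableofcontents

\section{Introduction}

A planar integer-valued height function is called delocalised when its variance diverges with the size of the domain. The divergence is then expected to be logarithmic, as for the Gaussian free field. Percolation proofs of this usually have two halves. A soft argument shows that the variance diverges, and a dichotomy theorem, based on a renormalisation inequality, shows that it is either bounded or logarithmic.

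Uniform Lipschitz functions on the triangular lattice were treated in this way by Glazman and Manolescu~\cite{GM}. Here we replace both halves by a direct estimate at each scale. Apart from the inequalities of FKG and Holley and elementary planar duality, everything that we use is proved below.

\subsection{Uniform Lipschitz functions}

Let $\bbT=\bbZ+e^{i\pi/3}\bbZ$ be the triangular lattice. Its vertices are called \emph{sites}, and are identified with the hexagons of the dual lattice~$\bbH$. A \emph{domain} is a finite set~$V$ of sites whose complement is connected in~$\bbT$. Write $d_V(x)$ for the Euclidean distance from~$x$ to the nearest site outside~$V$. Let $\Phi_V$ be uniform among the functions $\bbT\to\bbZ$ that vanish outside~$V$ and change by at most one along each edge.

\begin{thm}[Glazman--Manolescu]\label{thm:main}
There exist $c,C>0$ such that the following holds.
\begin{enumerate}[label=(\roman*)]
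\item For every domain~$V$,
\[
 c\log(1+d_V(0))\le \Var(\Phi_V(0))\le C\log(1+d_V(0)).
\]
\item If the domains $V_k$ increase to~$\bbT$, then $\Phi_{V_k}-\Phi_{V_k}(0)$ converges in law to a random Lipschitz function~$\Phi_\bbH$, whose law does not depend on the sequence.
\item For all distinct sites $x$ and~$y$,
\[
 c\log(1+|x-y|)\le \Var(\Phi_\bbH(x)-\Phi_\bbH(y))\le C\log(1+|x-y|).
\]
The same bounds hold for $\Phi_V$ whenever $d_V(x)\ge |x-y|/2$.
\end{enumerate}
\end{thm}

This contains \cite[Thm.~1.1]{GM}: for a domain~$\mathcal D$ in the sense of that paper, take for~$V$ the set of its faces that do not touch its boundary. Writing $\log(1+\cdot)$ only serves to make the upper bound in (iii) correct for adjacent sites.

The proof in~\cite{GM} constructs an infinite-volume measure and obtains qualitative delocalisation from the arguments of Burton--Keane and Zhang. It then develops a Russo--Seymour--Welsh (RSW) theory on cylinders, pushes crossings towards unfavourable boundaries, proves a renormalisation inequality in the manner of~\cite{DST}, and finally excludes stretched-exponential decay. Glazman and Lammers~\cite{GL} simplified the qualitative half and extended the theorem to edge-weights in $[1/\sqrt2,1]$; for the logarithmic bounds they adapt the renormalisation of~\cite{GM}. Dichotomies also underlie the results of~\cite{DGPS} at edge-weight $1/\sqrt2$ and of~\cite{Kar} on other lattices. Another proof of qualitative delocalisation is given in~\cite{GHZ}.

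Convergence to the Gaussian free field has recently been announced in~\cite{OAI}. The version cited takes the circuit estimate of~\cite{GL} as an input; a later version, which we have not consulted, includes a proof of that estimate.

\subsection{The loop $O(2)$ model}

Let $E_V$ be the set of edges of~$\bbH$ that border a hexagon of~$V$. An even subgraph of~$E_V$ is a union of vertex-disjoint cycles, called \emph{loops}. For a domain~$V$, let $\bbP_V$ be the law on such subgraphs that is proportional to $2^{\#\text{loops}}$. As the complement of~$V$ is connected, loops surround only sites of~$V$.

Write $B_r(x)$ for the closed Euclidean disc and $B_r=B_r(0)$. The same symbol denotes the set of sites in the disc, which is a domain.

\begin{thm}\label{thm:loops}~
\begin{enumerate}[label=(\roman*)]
\item For all $m\ge1$ and $\eps>0$ there exists $K\ge2$ such that, for every $n\ge1$ and every domain $V\supset B_{Kn}$,
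\[
 \bbP_V(\text{at least $m$ loops contained in $B_{Kn}$ surround $B_n$})\ge1-\eps .
\]
\item There exists $K\ge2$ such that, for every domain~$V$ with $d:=d_V(0)\ge K$,
\[
 \bbP_V(\text{at least three loops surround $B_{(1-1/K)d}$})\le\tfrac12 .
\]
\item If $x\in V$ and $y\ne x$, then some loop separates $x$ from~$y$ with probability at least~$\frac1{65}$.
\item If the domains $V_k$ increase to~$\bbT$, then $\bbP_{V_k}$ converges weakly to a limit that does not depend on the sequence.
\end{enumerate}
\end{thm}

This is a variant of \cite[Thm.~1.2]{GM}, in the form needed for Theorem~\ref{thm:main}. We do not revisit the other results of~\cite{GM}, such as the uniqueness of the Gibbs measure, and we treat only edge-weight one.

Here is the idea. Colour each loop red or blue, and regard each colour as the set of interfaces of a spin configuration. We must show that red spins $+$ on the boundary cannot keep large red loops out of the bulk. Consider the set~$W$ of triangles that touch a red spin~$-$. If all components of~$W$ were small, the blue spins would not feel the shape of the domain. They would form an almost invariant, self-dual and positively associated percolation, so an RSW estimate would produce a large blue loop. That loop is just as likely to be red, which is a contradiction. Hence $W$ has large components with uniformly positive probability. The same RSW estimate, applied now to~$W$, turns these into circuits, and Theorem~\ref{thm:loops} follows quickly.

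\subsection{From loops to Lipschitz functions}

Around a vertex of~$\bbH$, a Lipschitz function takes at most two values. Its level lines are therefore disjoint loops, across each of which it jumps by $+1$ or~$-1$, and every choice of loops and jumps occurs exactly once. Thus the level lines of~$\Phi_V$ have law~$\bbP_V$, and given them the jumps are independent and uniform. In particular,
\begin{equation}\label{eq:var}
 \Var(\Phi_V(x)-\Phi_V(y))=\mathbb E_V[\#\text{loops that surround exactly one of $x$ and $y$}].
\end{equation}
For a loop~$\gamma$, let $V_\gamma$ be the domain formed by the hexagons inside~$\gamma$ that do not touch it. Given that $\gamma$ is present, and given the configuration outside it, the loops inside have law~$\bbP_{V_\gamma}$. The following deduction is essentially that of~\cite{GM}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:loops}]
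We show that, for every domain~$V$ and all $x\ne y$,
\begin{equation}\label{eq:twosided}
 c\log(1+R)\le\Var(\Phi_V(x)-\Phi_V(y))\le C\log(1+|x-y|),
 \qquad R:=\min\{|x-y|,d_V(x)\}.
\end{equation}
For the lower bound we may assume $x\in V$. Take $K$ from Theorem~\ref{thm:loops}\,(i) with $m=1$ and $\eps=\frac12$. For each $j\ge0$ with $K^{j+1}<R$, a loop in $B_{K^{j+1}}(x)$ surrounds $B_{K^j}(x)$ with probability at least~$\frac12$. These loops are distinct and do not surround~$y$. So \eqref{eq:var} is at least $\frac12(\log_KR-1)$. It is also at least $\frac1{65}$, by Theorem~\ref{thm:loops}\,(iii).

For the upper bound, let $f(d)$ be the supremum, over domains with $d_V(0)\le d$, of the expected number of loops surrounding~$0$. Clearly $f(d)\le 2d$. Take $K$ from Theorem~\ref{thm:loops}\,(ii), set $\rho=1-\frac1{2K}$, and let $d\ge2K$. In a domain with $\rho d<d_V(0)\le d$, condition on the third outermost loop~$\gamma$ around~$0$. With probability at least~$\frac12$, either it does not exist or $d_{V_\gamma}(0)\le(1-\frac1K)d+1\le\rho d$. Hence
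\[
 f(d)\le 3+\tfrac12f(d)+\tfrac12f(\rho d).
\]
Thus $f(d)\le6+f(\rho d)$, and so $f(d)\le C\log(1+d)$ for $d\ge1$. Conditioning on the outermost loop that surrounds $x$ but not~$y$ bounds the expected number of such loops by $1+f(|x-y|)$. The same holds with $x$ and $y$ exchanged, which proves~\eqref{eq:twosided}.

Taking $x=0$ and $y$ the nearest site outside~$V$ gives (i). The finite-volume part of (iii) is also contained in~\eqref{eq:twosided}.

The restriction of $\Phi_V-\Phi_V(0)$ to~$B_n$ is determined by the loops that meet~$B_n$ and their jumps. By Theorem~\ref{thm:loops}\,(i), all these loops lie in~$B_{Kn}$ with probability at least $1-\eps$, uniformly in large~$V$. Hence Theorem~\ref{thm:loops}\,(iv) gives~(ii). Since $|\Phi_V(x)-\Phi_V(y)|\le2|x-y|$, the bounds \eqref{eq:twosided} pass to the limit.
\end{proof}

\paragraph{Structure of the paper.}
Section~\ref{sec:spins} recalls the double-spin representation of~\cite{GM}, which builds on~\cite{CM}, and proves its FKG inequality by a dimension count. Section~\ref{sec:RSW} proves a model-independent RSW estimate by the method of K\"ohler-Schindler and Tassion~\cite{KST}. Section~\ref{sec:crossing} applies it twice; this is the new step, and it replaces the dichotomy. Section~\ref{sec:conclusion} proves Theorem~\ref{thm:loops}.

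\paragraph{Notation.}
For a set $A$ of sites, $A^k$ is the set of sites within graph distance~$k$ of~$A$. A \emph{symmetry} is an isometry of the plane that preserves~$\bbT$. A law is \emph{positively associated} if increasing events are non-negatively correlated under it. No numerical constant is optimised.

\section{Red and blue spins}\label{sec:spins}

\subsection{Spin representation}

For $\sigma\in\{-,+\}^\bbT$, let $\omega(\sigma)$ be the set of edges of~$\bbH$ that separate opposite spins, and let $\theta(\sigma)$ be the set of dual edges of~$\bbT$. The remaining edges of~$\bbH$ form the set $E^+(\sigma)$ of edges between two spins~$+$ and the set $E^-(\sigma)$ of edges between two spins~$-$. Two edges with a common endpoint border a common hexagon, so $E^+(\sigma)$ and $E^-(\sigma)$ are vertex-disjoint.

A \emph{red} configuration~$\sigma$ and a \emph{blue} configuration~$\tau$ are \emph{coherent} if $\omega(\sigma)\cap\omega(\tau)=\emptyset$. For finite sets $V$ and~$U$, let $\mu_{V,U}$ be the uniform law on coherent pairs with $\sigma=+$ outside~$V$ and $\tau=+$ outside~$U$. Exchanging the colours exchanges $V$ and~$U$. If $V$ is a domain, then $\sigma\mapsto\omega(\sigma)$ is a bijection from the configurations equal to~$+$ outside~$V$ to the even subgraphs of~$E_V$. Two facts follow from uniformity.
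\begin{itemize}
\item \emph{Recolouring.} Let $V$ and $U$ be domains. Given $\omega(\sigma)\cup\omega(\tau)$, the loops contained in $E_V\cap E_U$ are red or blue independently, with probability~$\frac12$ each. If $U=V$, then $\omega(\sigma)\cup\omega(\tau)$ has law~$\bbP_V$.
\item \emph{Flipping.} Given~$\sigma$, the blue spin is constant on each cluster of~$\theta(\sigma)$, isolated sites included. Its values on the clusters contained in~$U$ are independent and uniform.
\end{itemize}

\subsection{Spatial Markov property}

For a finite set~$A$, let $\mu_A$ be the uniform law on coherent pairs on~$A^1$ with $\sigma=+$ on $A^1\setminus A$. We extend $\sigma$ by~$+$ to all of~$\bbT$. Say that $A$ is \emph{shielded} if $\sigma=+$ on $A^2\setminus A$.

\begin{lem}\label{lem:markov}
Let $A\subset V$ and $A^1\subset U$. Under $\mu_{V,U}$, given any values of~$\sigma$ outside~$A$ for which $A$ is shielded, the restriction of $(\sigma,\tau)$ to~$A^1$ has law~$\mu_A$.
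\end{lem}

\begin{proof}
An edge of~$\bbT$ that leaves~$A^1$ has both endpoints in $A^2\setminus A$. Its red spins agree, so it imposes no constraint. The set of admissible pairs is therefore the product of the support of~$\mu_A$ with a set of configurations outside~$A^1$.
\end{proof}

In particular, $\mu_V$ is the restriction of $\mu_{V,U}$ for any $U\supset V^1$. A union of shielded sets is shielded, so every finite set~$A$ has a largest shielded subset, denoted by~$A^*$. The event $\{A^*=D\}$ depends only on the red spins outside~$D$. Note also that if $\sigma=+$ on all the hexagons that touch a loop~$\gamma$, then $V_\gamma$ is shielded.

\subsection{FKG inequality}

Let $U$ be a domain. The red marginal of $\mu_{V,U}$ is proportional to
\[
 Z(\sigma)=\#\{\text{even subgraphs of }E_U\setminus\omega(\sigma)\}.
\]
The next inequality is due to~\cite{GM}. Treating the two signs separately, as we do, is an idea from~\cite{LO,GL}; at edge-weight one it reduces the proof to linear algebra.

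\begin{lem}\label{lem:fkg}
For all $\sigma$ and~$\sigma'$, we have $Z(\sigma\vee\sigma')\,Z(\sigma\wedge\sigma')\ge Z(\sigma)\,Z(\sigma')$.
\end{lem}

\begin{proof}
Let $C^\pm(\sigma)$ be the vector space over~$\bbZ/2\bbZ$ of even subgraphs of $E_U\cap E^\pm(\sigma)$. Since $E^+(\sigma)$ and $E^-(\sigma)$ are vertex-disjoint, $Z(\sigma)=|C^+(\sigma)|\,|C^-(\sigma)|$. Moreover,
\[
 C^+(\sigma\wedge\sigma')=C^+(\sigma)\cap C^+(\sigma')
 \quad\text{and}\quad
 C^+(\sigma\vee\sigma')\supset C^+(\sigma)+C^+(\sigma').
\]
As $|X\cap Y|\,|X+Y|=|X|\,|Y|$ for subspaces $X$ and~$Y$, the function $|C^+|$ satisfies the inequality. So does $|C^-|$, by symmetry.
\end{proof}

For a finite set~$A$, let $\nu_A^\xi$ be the law proportional to~$Z$ on configurations equal to~$\xi$ outside~$A$. For a positive weight satisfying the inequality of Lemma~\ref{lem:fkg}, the theorems of FKG and Holley \cite[Ch.~2]{Gri} state that
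\begin{equation}\label{eq:holley}
 \nu_A^\xi\text{ is positively associated, and is stochastically increasing in }\xi .
\end{equation}
Thus the red marginal of $\mu_{V,U}$ is positively associated when $U$ is a domain, and the blue marginal is when $V$ is a domain.

\subsection{Comparison between boundary conditions}

\begin{cor}\label{cor:cbc}
Let $U$ be a domain and $A^1\subset U$. Under $\mu_{V,U}$, given the red spins outside~$A$, the configuration $-\sigma$ is stochastically dominated by the red marginal of~$\mu_A$. If $A\subset V$, then so is~$\sigma$. In particular, the red marginal of~$\mu_A$ is stochastically decreasing in~$A$.
\end{cor}

\begin{proof}
The red marginal of~$\mu_A$ is~$\nu_A^+$. The conditional law of~$\sigma$ is $\nu^\xi_{A\cap V}$, for some $\xi$ equal to~$+$ on $A\setminus V$. By~\eqref{eq:holley}, it is dominated by $\nu_A^+$ if $A\subset V$. It always dominates~$\nu_A^-$, which is a mixture of laws $\nu^{\xi'}_{A\cap V}$ with $\xi'\le\xi$. Finally, $\nu_A^-$ is the image of $\nu_A^+$ under $\sigma\mapsto-\sigma$, because $Z(-\sigma)=Z(\sigma)$.
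\end{proof}

The following is a standard disagreement coupling, in the spirit of~\cite{BM}.

\begin{lem}\label{lem:coupling}
Let $U$ be a domain, $\Lambda\subset A\subset V$ and $A^1\subset U$. The total variation distance between the restrictions of $\mu_{V,U}$ and $\mu_A$ to~$\Lambda$ is at most $\mu_{V,U}(\Lambda\not\subset A^*)$.

Moreover, if $\Lambda\not\subset A^*$, there is a sequence of sites with $\sigma=-$, consecutive ones at graph distance at most~$2$, that starts outside~$A$ and ends in~$\Lambda^2$.
\end{lem}

\begin{proof}
We sample $\sigma$ from $\mu_{V,U}$ and $\sigma'$ from $\mu_{A,U}$ together. First reveal both outside~$A$, where $\sigma'=+$. As long as some unrevealed site is within graph distance~$2$ of a revealed site with $\sigma=-$, reveal both spins at the first such site in a fixed order. By~\eqref{eq:holley} this can be done so that $\sigma\le\sigma'$.

When the process stops, the unrevealed set is shielded for~$\sigma$, and hence for~$\sigma'$. The process never enters a subset of~$A$ that is shielded for~$\sigma$, so the unrevealed set is~$A^*$. By Lemma~\ref{lem:markov}, the two pairs of configurations can be completed so as to agree on~$A^*$. For the last claim, trace back the steps that led to a revealed site of~$\Lambda$.
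\end{proof}

\section{An RSW estimate}\label{sec:RSW}

In this section $W$ is a random union of \emph{cells}, where the cells are either the closed triangles of~$\bbT$ or the closed hexagons of~$\bbH$. A path is a continuous curve. It is \emph{open} if it lies in~$W$, and \emph{dual} if it lies in the complement of~$W$. The law~$P$ of~$W$ is \emph{$(\delta,N)$-symmetric} if $|P(g\calE)-P(\calE)|\le\delta$ for every increasing event~$\calE$ determined by $W\cap B_N$ and every symmetry~$g$ with $|g(0)|\le N$.

\begin{thm}\label{thm:RSW}
For all $\eps>0$ and $L\ge2$ there exists $\delta\in(0,1)$ with the following property. Let $N\ge1/\delta$, and let $P$ be positively associated and $(\delta,N)$-symmetric. If
\begin{equation}\label{eq:hyp}
 P(W\cap B_{Ls}\text{ contains a path of diameter at least }s)\ge\eps
 \qquad\text{for all }1\le s\le N/L,
\end{equation}
then
\[
 P(\text{no dual path joins $B_{\delta N}$ to $\partial B_N$})\ge\delta .
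\]
\end{thm}

This is a form of the theorem of~\cite{KST}, which is stated there on~$\bbZ^2$ and also has finite-volume versions. The method is theirs: open paths are followed down through the scales by means of quasi-crossings, and are glued at the first scale where gluing is likely. We give a complete proof, arranged so that approximate symmetry suffices and no rotation by $\pi/2$ is needed.

We use three elementary facts.
\begin{itemize}
\item \emph{Duality.} Split the boundary of a rectangle into four consecutive arcs, and consider paths in the rectangle. A path joining the first and third arcs meets every path joining the other two. If no open path joins the first and third, then a dual path joins the other two.
\item \emph{Square-root trick.} By positive association, if a union of $m$ decreasing events has probability at least $1-\eta$, then one of them has probability at least $1-\eta^{1/m}$.
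\item \emph{Triangles.} Let $\Delta\subset\Delta'$ be concentric equilateral triangles with parallel sides and inradii $a<b$. On the inner side of each edge of~$\Delta'$ place a rectangle of width $b-a$, with that edge, of length $2\sqrt3\,b$, as one side. Then any path from $\Delta$ to $\partial\Delta'$ crosses the width of one of the three rectangles. To see this, stop the path when it first hits an edge of~$\Delta'$, and keep the part after its last visit to the line carrying the corresponding edge of~$\Delta$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:RSW}]
The constants $\eps_1$, $c_1$ and $c_0$ below depend only on $\eps$ and~$L$, and $\delta$ is chosen last, small in terms of all of them. Let $t_0$ be the largest power of~$10^4$ not exceeding $N/(10^6L)$. For small~$\delta$ we have $t_0\ge\delta N\ge1$. All the events that we move by symmetries, and their images, are monotone and determined inside~$B_{N/2}$. Each such move therefore changes the probability by at most~$\delta$.

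\step{Step 1: short crossings.}
There exists $\eps_1\in(0,1)$ such that each of the following has probability at least~$\eps_1$:
\begin{itemize}
\item a given cell in $B_{N/2}$ is contained in~$W$;
\item a given rectangle in $B_{N/2}$, of width $w\in[1,1000t_0]$ and length at least~$20w$, has an open crossing in the short direction.
\end{itemize}
The first bound follows from \eqref{eq:hyp} with $s=1$ and a union bound, since all cells are images of one another.

For the second, we may assume that the rectangle~$R$ has length exactly~$20w$. On the perpendicular bisector of its long sides, take a point at distance $3w$ from~$R$, and let $v$ be a site within distance~$w$ of that point. The lines carrying the long sides are at distances $a\in[2w,4w]$ and $b=a+w$ from~$v$. We have $\sqrt3\,b+w<10w$. By the fact on triangles, every path of diameter at least~$20w$ that starts in $B_{2w}(v)$ crosses, in the short direction, one of the three rotations of~$R$ about~$v$ by multiples of $2\pi/3$. Now cover $B_{20Lw}$ by $O(L^2)$ discs of radius~$2w$ centred at sites. The event in \eqref{eq:hyp} with $s=20w$ is then covered by $O(L^2)$ images of the event that $R$ is crossed. A union bound concludes.

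\step{Step 2: arms and arches.}
A \emph{box of scale~$t$} is a rectangle $S=z+[-1000t,1000t]\times[0,1000t]$. Its bottom side is its \emph{base}, and we use coordinates with origin~$z$. For $k\in\{1,2\}$:
\begin{itemize}
\item a \emph{$k$-arm} is a path in~$S$ from the segment $[-kt,kt]$ of the base to one of the other three sides;
\item a \emph{$k$-arch} is a path in~$S$ from a point of the base with abscissa at most $-kt$ to one with abscissa at least~$kt$.
\end{itemize}
A $1$-arm is also a $2$-arm. By duality, every $k$-arm meets every $k$-arch, and if there is no open $k$-arch then there is a dual $k$-arm.

Let $S_0$ be the box of scale~$t_0$ with $z=(0,t_0)$. Call a box \emph{central} if it lies in~$S_0$, its point~$z$ is on the vertical axis, and its scale is a power of~$10^4$. For a central box~$S$ of scale~$t$, let $\calE(S)$ be the event that there are two open $2$-arms, one starting in $[t,2t]$ and one in $[-2t,-t]$.

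By Step~1, the rectangle $[0,20000t]\times[0,1000t]$ has an open vertical crossing with probability at least~$\eps_1$. For some~$i$, such a crossing starts in $[it,(i+1)t]$ with probability at least $\eps_1/20000$. Translating this event horizontally in two ways and using positive association, we get
\begin{equation}\label{eq:arms}
 P(\calE(S))\ge c_1:=(\eps_1/40000)^2 .
\end{equation}
Set $\eta=c_1^2/16$ and $c_0=\eta^{10^{10}}$. Call $S$ \emph{good} if it contains an open $2$-arch with probability at least~$c_0$. Central boxes of scale~$1$ are good: the segment $[-2,2]$ is covered by at most $20$ cells, and $\eps_1^{20}\ge c_0$.

\step{Step 3: going down one scale.}
Let $S$ be a central box of scale~$t$ that is not good, and set $t'=t/10^4$. For a box $S'\subset S$, let $\calF(S,S')$ be the event that $S$ contains two dual paths that start on its base, at abscissas at most $-2t$ and at least $2t$ respectively, and that each contain a $1$-arm of~$S'$. We claim that some central box $S'\subset S$ of scale~$t'$ satisfies
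\begin{equation}\label{eq:force}
 P(\calF(S,S'))\ge1-c_1^2/4 .
\end{equation}

With probability at least $1-c_0$, there is a dual $2$-arm in~$S$. Stop it when it first hits the top or a lateral side of $R=[-10t,10t]\times[0,1000t]$. Write $r=1000t'=t/10$. We show that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item The path crosses $R$ vertically.
\item For some $0\le k<10^4$, it crosses $[5t,10t]\times[kr,(k+2)r]$ or its mirror image horizontally.
\item It contains a $1$-arm of a box of scale~$t'$ whose base is centred at a point $(it',kr)$, where $i,k\in\bbZ$, $5t\le|it'|\le10t$ and $0\le k<10^4$.
\end{enumerate}
Indeed, if (a) fails, then a piece of the path crosses $[5t,10t]\times[0,1000t]$ or its mirror image horizontally. If this piece crosses no horizontal strip $\{kr\le y\le(k+1)r\}$, then (b) holds. If it crosses one, follow that crossing from its lower end to obtain the arm in~(c).

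Listing the rectangles in (a) and~(b) and the boxes in~(c), we obtain fewer than $10^{10}$ decreasing events whose union has probability at least $1-c_0$. One of them has probability at least $1-\eta$. It is not of type (a) or~(b), because by Step~1 a dual crossing of such a rectangle in the long direction has probability at most $1-\eps_1<1-\eta$.

So, for one fixed box as in~(c), with probability at least $1-\eta$ some dual path in~$R$ starts in the segment $[-2t,2t]$ of the base and contains a $1$-arm of that box. Translate this event by $(-it',0)$. The box becomes a central box $S'\subset S$, and the path now lies in~$S$ and starts at distance at least~$3t$ from the axis, on a fixed side. The translated event and its reflection in the axis together imply $\calF(S,S')$. Hence $P(\calF(S,S'))\ge1-2(\eta+\delta)$, which gives~\eqref{eq:force}.

\step{Step 4: going down all scales.}
Starting from~$S_0$, apply Step~3 until a good box is reached. This gives central boxes $S_0\supset S_1\supset\dots\supset S_J$, with $S_J$ good. For $0\le j\le J$, define the events
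\begin{align*}
 \calQ_j&=\{\text{for every $2$-arch $\pi$ of $S_J$, the set $W\cup\pi$ contains a $1$-arch of $S_j$}\},\\
 \calQ_j^*&=\{\text{for every $2$-arch $\pi$ of $S_J$, the set $W^c\cup\pi$ contains a $2$-arch of $S_j$}\}.
\end{align*}
Here $\pi$ is an arbitrary path, not required to be open or dual. The event $\calQ_j$ is increasing, $\calQ_j^*$ is decreasing, and $\calQ_J^*$ always occurs. We claim that
\begin{align}
 \calE(S_j)\cap\calQ_j^*&\subset\calQ_j,\label{eq:inc1}\\
 \calF(S_j,S_{j+1})\cap(\calQ_{j+1}\cup\calQ_{j+1}^*)&\subset\calQ_j^*\qquad\text{for }j<J.\label{eq:inc2}
\end{align}
Fix $\pi$. For \eqref{eq:inc1}, both open $2$-arms meet the $2$-arch contained in $W^c\cup\pi$. Being open, they meet it at points of~$\pi$. Together with~$\pi$ they thus contain a $1$-arch of~$S_j$.

For \eqref{eq:inc2}, the two dual paths contain $1$-arms of~$S_{j+1}$, so both meet the arch of~$S_{j+1}$ given by $\calQ_{j+1}$ or by~$\calQ^*_{j+1}$. If this arch lies in $W^c\cup\pi$, join the two paths along it. If it lies in $W\cup\pi$, both paths must meet it at points of~$\pi$, and we join them along~$\pi$. Either way, $W^c\cup\pi$ contains a $2$-arch of~$S_j$.

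Write $y_j=1-P(\calQ_j^*)$. By \eqref{eq:arms} and~\eqref{eq:inc1}, $P(\calQ_j)\ge c_1-y_j$. The complements of $\calQ_{j+1}$ and $\calQ^*_{j+1}$ are monotone in opposite directions, hence negatively correlated. So \eqref{eq:force} and~\eqref{eq:inc2} give
\[
 y_j\le \tfrac14c_1^2+y_{j+1}\,(1-c_1+y_{j+1}).
\]
If $y_{j+1}\le c_1/2$, the right-hand side is at most $c_1/2$. Since $y_J=0$, we get $y_0\le c_1/2$, and therefore $P(\calQ_0)\ge c_1/2$. Now take for $\pi$ an open $2$-arch of the good box~$S_J$. By positive association,
\[
 P(S_0\text{ contains an open $1$-arch})\ge c_0c_1/2 .
\]

\step{Step 5: blocking the annulus.}
Translate $S_0$ by $(it_0,0)$ for $|i|\le2000$, and rotate the resulting boxes about~$0$ by multiples of $2\pi/3$. With probability at least $(c_0c_1/4)^{12003}\ge\delta$, all these boxes contain open $1$-arches. By the fact on triangles with $a=t_0$ and $b=1001t_0$, any path from $B_{t_0}$ to~$\partial B_N$ contains a $1$-arm of one of the boxes. It then meets an open arch, so it is not dual.
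\end{proof}

\section{Crossing estimates under unfavourable boundary conditions}\label{sec:crossing}

From now on, $W$ is the union of the closed triangles of~$\bbT$ that have a vertex with $\sigma=-$. It is a decreasing function of~$\sigma$. It contains all the edges of~$\theta(\sigma)$ and all the red loops, and it connects any two sites with $\sigma=-$ at graph distance at most~$2$. A path in $E^+(\sigma)$ avoids~$W$, except possibly along its first and last edges.

\subsection{Large components of $W$}

The next proposition is a finite-size counterpart of the recolouring argument that gives qualitative delocalisation in~\cite{GM}.

\begin{prop}\label{prop:large}
There exist $\eps>0$ and $L\ge2$ such that, for all $s\ge1$,
\[
 \mu_{B_{Ls}}(W\text{ contains a path of diameter at least }s)\ge\eps .
\]
\end{prop}

\begin{proof}
Let $\delta$ be the constant of Theorem~\ref{thm:RSW} for the parameters $\frac12$ and~$2$. Set $N=20s/\delta$, $V=B_{5N}$ and $\mu=\mu_{V,U}$ with $U=B_{5N+1}$. Let $p$ be the probability that $W$ contains a path of diameter at least~$s$. We show that $p\ge\delta/5$, which proves the proposition with $L=100/\delta$. We may assume that $p\le\delta/2$.

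Let $W'$ be the union of the closed hexagons with $\tau=+$. We check that Theorem~\ref{thm:RSW} applies to~$W'$. Its law is positively associated by~\eqref{eq:holley}. By duality, the square $[-u,u]^2$ is always crossed horizontally by~$W'$ or vertically by its complement. Since $\mu$ is invariant under reversing $\tau$ on~$V^1$, this gives \eqref{eq:hyp} with parameters $\frac12$ and~$2$.

It remains to check symmetry. Let $g$ be a symmetry with $|g(0)|\le N$, and let $\calE$ depend on the blue spins in~$B_{N+1}$. Apply Lemma~\ref{lem:coupling} with $A=gB_{3N}$ and $\Lambda=gB_{N+1}$. If $\Lambda\not\subset A^*$, then $W$ contains a path of diameter at least $2N-3\ge s$. Hence
\[
 |\mu(g\calE)-\mu_{B_{3N}}(\calE)|\le p .
\]
Comparing with the case where $g$ is the identity, we get $|\mu(g\calE)-\mu(\calE)|\le2p\le\delta$, as required.

Let $\calG$ be the event that all clusters of~$\theta(\sigma)$ have diameter less than~$s$, and that no path in the complement of~$W'$ joins $B_{20s}$ to~$\partial B_N$. By Theorem~\ref{thm:RSW}, $\mu(\calG)\ge\delta-p$.

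Consider the involution that reverses~$\tau$ on all the clusters of $\theta(\sigma)$ meeting~$B_{3s}$. It preserves~$\mu$. On~$\calG$ it only changes spins in~$B_{4s}$, so it also preserves~$\calG$. Now the square $[-s,s]^2$ is always crossed by a chain of hexagons with equal blue spins and with centres in~$B_{3s}$, and the involution reverses their sign. Hence, with probability at least $(\delta-p)/2$, the event $\calG$ occurs and there is such a chain with $\tau=-$.

In that case the cluster of hexagons with $\tau=-$ that contains the chain stays inside~$B_N$. Its outer boundary is a blue loop in~$B_N$ of diameter at least~$s$. Given the uncoloured loops, any loop in~$B_N$ is red with probability~$\frac12$, and red loops lie in~$W$. Therefore $p\ge(\delta-p)/4$, that is, $p\ge\delta/5$.
\end{proof}

\subsection{Paths of double spins are unlikely to cross wide annuli}

Let $\Arm^\pm(n,m)$ be the event that some path in $E^\pm(\sigma)$ meets both $B_n$ and the complement of~$B_m$.

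\begin{prop}\label{prop:block}
There exist $c>0$ and $K_0\ge2$ such that $\mu_{B_{K_0n}}(\Arm^+(n,K_0n))\le1-c$ for all $n\ge1$.
\end{prop}

\begin{proof}
Take $\eps$ and $L$ from Proposition~\ref{prop:large}, and let $\delta$ be the constant of Theorem~\ref{thm:RSW} for the parameters $\eps$ and~$L+1$. Set $N=\lceil2n/\delta\rceil$ and $M=\lceil1/\delta\rceil N$. We obtain approximate symmetry by randomising the radius of the domain. Let $P$ be the law of~$W$ under
\[
 \frac1M\sum_{j=M}^{2M-1}\mu_{B_j}.
\]
If an event $\calE$ is increasing in~$W$, then $a_j=\mu_{B_j}(\calE)$ is non-decreasing in~$j$, by Corollary~\ref{cor:cbc}. This has three consequences.
\begin{itemize}
\item Each $\mu_{B_j}$ makes $W$ positively associated. By Chebyshev's sum inequality, so does~$P$.
\item If $g$ is a symmetry with $|g(0)|\le N$, then $B_{j-N}\subset g^{-1}B_j\subset B_{j+N}$, and so $a_{j-N}\le\mu_{B_j}(g\calE)\le a_{j+N}$. Summing over~$j$ gives $|P(g\calE)-P(\calE)|\le N/M\le\delta$.
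\item Under $\mu_{B_{Ls}}$ we have $W\subset B_{(L+1)s}$. So Proposition~\ref{prop:large} gives \eqref{eq:hyp} for~$P$, with parameters $\eps$ and~$L+1$.
\end{itemize}
By Theorem~\ref{thm:RSW}, with $P$-probability at least~$\delta$ no path in the complement of~$W$ joins $B_{n+1}$ to~$\partial B_N$. This event is increasing in~$W$, so the same bound holds under $\mu_{B_r}$ for every $r\ge2M$. It also excludes $\Arm^+(n,N+1)$. It remains to choose $K_0$, independent of~$n$, such that $K_0n\ge2M$.
\end{proof}

\begin{cor}\label{cor:arm}
For every $\eps>0$ there exists $K\ge2$ with the following property. If $n\ge1$, $V$ is finite and $U$ is a domain containing~$B_{Kn}$, then
\[
 \mu_{V,U}(\Arm^-(n,Kn))\le\eps .
\]
If $V$ also contains~$B_{Kn}$, the same bound holds for $\Arm^+(n,Kn)$.
\end{cor}

\begin{proof}
Choose $k$ with $(1-c)^k\le\eps$, and set $K=(2K_0)^k$ and $n_i=(2K_0)^in$. The event $\Arm^\pm(n,Kn)$ implies $\Arm^\pm(n_i,K_0n_i)$ for all $0\le i<k$. The red spins outside $B_{K_0n_i}$ determine the events of index greater than~$i$. Given these spins, the event of index~$i$ has probability at most $1-c$, by Corollary~\ref{cor:cbc} and Proposition~\ref{prop:block}.
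\end{proof}

\section{Conclusions}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
We realise $\bbP_V$ as the law of $\omega(\sigma)\cup\omega(\tau)$ under $\mu=\mu_{V,V}$. This measure is symmetric in the two colours.

\step{(i)}
It suffices to treat $m=1$; the general case follows by a union bound over $m$ disjoint annuli.

We first observe that a path in $\theta(\sigma)$ cannot cross a circuit in~$\theta(\tau)$. They share no edge, so they would have to cross at a site~$v$. Then $v$ would have four neighbours joined to it alternately, in cyclic order, by edges of $\theta(\sigma)$ and of~$\theta(\tau)$. Two such neighbours of different types differ in both spins, so they are not adjacent. This would require $v$ to have eight neighbours, and it has six.

Suppose that neither $E^+(\sigma)$ nor $E^-(\sigma)$ crosses a given annulus. As these sets are vertex-disjoint, their union does not cross it either. By planar duality, $\theta(\sigma)$ then contains a circuit that surrounds the hole and stays within distance~$1$ of the annulus. By Corollary~\ref{cor:arm}, this happens with probability close to one when the annulus is centred at~$0$, its outer disc lies in~$V$, and the ratio of its radii is large. The same holds for~$\theta(\tau)$.

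Fix $k$ with $2^{1-k}\le\eps/2$, and use $2k$ well-separated annuli. For large $K$, with probability at least $1-\eps/2$, the disc $B_{Kn}$ contains $2k$ disjoint nested circuits around~$B_n$. They lie alternately in $\theta(\sigma)$ and in~$\theta(\tau)$, the outermost being in~$\theta(\tau)$. By the observation above, $\theta(\sigma)$ then has $k$ distinct clusters that are contained in~$B_{Kn}$ and that each contain a circuit around~$B_n$.

This last property depends only on~$\sigma$. Given~$\sigma$, the blue spins of the $k$ clusters are independent and uniform, so two of them differ with probability $1-2^{1-k}$. In that case a blue loop separates the two corresponding circuits. It lies in~$B_{Kn}$ and surrounds~$B_n$.

\step{(ii)}
As in~\cite{GM}, we use the outermost loop to create favourable boundary conditions. Take $K$ from Corollary~\ref{cor:arm} with $\eps=\frac1{16}$, and a site $u\notin V$ with $|u|=d$. Let $A$ be the set of sites of~$V$ all of whose neighbours are in~$V$.

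Suppose that at least three loops surround $B_{(1-1/K)d}$, and let $\gamma_1,\gamma_2,\gamma_3$ be the three outermost, in this order. With conditional probability~$\frac18$ they are blue, red and blue. In that case $\sigma=+$ on the hexagons that touch~$\gamma_1$, and $\sigma=-$ on those that touch~$\gamma_3$. The latter hexagons therefore belong to $V_{\gamma_1}$, which is a shielded subset of~$A$, and hence to~$A^*$. Moreover, $\gamma_3$ surrounds $B_{(1-1/K)d}$ but not~$u$, so it meets both $B_{d/K}(u)$ and the complement of~$B_d(u)$.

Thus the spins in~$A^*$ alone realise the translate by~$u$ of $\Arm^-(d/K,d)$. Given $A^*=D$, these spins have law~$\mu_D$, by Lemma~\ref{lem:markov}. Corollary~\ref{cor:arm}, applied around~$u$ to $\mu_{D,U}$ with $U$ a large disc, bounds the probability of this event by~$\frac1{16}$. The probability that three loops surround $B_{(1-1/K)d}$ is therefore at most $8\cdot\frac1{16}=\frac12$.

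\step{(iii)}
Reversing $\sigma(x)$ adds at most six edges to~$\omega(\sigma)$, and removing an edge from a graph at most halves its number of even subgraphs. So $Z(\sigma)$ decreases by a factor of at most~$64$. Given all the other red spins, each value of~$\sigma(x)$ thus has probability at least~$\frac1{65}$. If $\sigma(x)\ne\sigma(y)$, then a red loop separates $x$ from~$y$.

\step{(iv)}
Fix $n\ge2$ and $\eps>0$. Choose $m$ with $(7/8)^{\lfloor m/3\rfloor}\le\eps$, take $K$ from~(i), and let $V\supset B_{Kn+1}$. With probability at least $1-2\eps$, among the loops in $B_{Kn}$ that surround~$B_n$ there are three consecutive ones coloured blue, red and blue. The red spin takes opposite values along these two blue loops, so it equals~$+$ along one of them, say~$\gamma$. Then $V_\gamma$ is a shielded subset of $B_{Kn}$ that contains~$B_{n-1}$.

By Lemma~\ref{lem:coupling}, the restrictions of $\mu_{V,V}$ and $\mu_{B_{Kn}}$ to~$B_{n-1}$ are within $2\eps$ of each other in total variation. The second measure does not depend on~$V$. Hence $\mu_{V_k,V_k}$ converges on every finite set of sites, to a limit that does not depend on the sequence, and so does~$\bbP_{V_k}$.
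\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BM}
J.~van den Berg and C.~Maes.
Disagreement percolation in the study of Markov fields.
\emph{Ann. Probab.} 22 (1994).

\bibitem{CM}
L.~Chayes and J.~Machta.
Graphical representations and cluster algorithms II.
\emph{Physica A} 254 (1998).

\bibitem{DGPS}
H.~Duminil-Copin, A.~Glazman, R.~Peled and Y.~Spinka.
Macroscopic loops in the loop $O(n)$ model at Nienhuis' critical point.
\emph{J. Eur. Math. Soc.} 23 (2021). arXiv:1707.09335.

\bibitem{DST}
H.~Duminil-Copin, V.~Sidoravicius and V.~Tassion.
Continuity of the phase transition for planar random-cluster and Potts models with $1\le q\le4$.
\emph{Comm. Math. Phys.} 349 (2017). arXiv:1505.04159.

\bibitem{GHZ}
A.~Glazman, M.~Harel and N.~Zelesko.
Planar percolation and the loop $O(n)$ model.
arXiv:2508.20917 (2025).

\bibitem{GL}
A.~Glazman and P.~Lammers.
Delocalisation and continuity in 2D: loop $O(2)$, six-vertex, and random-cluster models.
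\emph{Comm. Math. Phys.} (2025). arXiv:2306.01527.

\bibitem{GM}
A.~Glazman and I.~Manolescu.
Uniform Lipschitz functions on the triangular lattice have logarithmic variations.
\emph{Comm. Math. Phys.} 381 (2021). arXiv:1810.05592.

\bibitem{Gri}
G.~Grimmett.
\emph{The Random-Cluster Model}.
Springer, 2006.

\bibitem{Kar}
A.~M. Karrila.
Logarithmic delocalization of random Lipschitz functions on honeycomb and other lattices.
arXiv:2309.14895 (2023).

\bibitem{KST}
L.~K\"ohler-Schindler and V.~Tassion.
Crossing probabilities for planar percolation.
\emph{Duke Math. J.} 172 (2023). arXiv:2011.04618.

\bibitem{LO}
P.~Lammers and S.~Ott.
Delocalisation and absolute-value-FKG in the solid-on-solid model.
\emph{Probab. Theory Related Fields} 188 (2024).

\bibitem{OAI}
OpenAI.
Gaussian free-field limits of weighted integer Lipschitz heights.
Preprint, version of 25 September 2026, \url{https://github.com/openai/math}.

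\end{thebibliography}

\end{document}
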